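\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\RR^N}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mom}{\mathbf{m}}

\begin{document}

\title[Failure of Wulff symmetry]{Failure of Wulff symmetry in overdetermined problems for the Finsler Laplacian}
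\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symmetry theorems of Reichel, Serrin and Gidas--Ni--Nirenberg for the equation $\Delta u+f(u,|Du|)=0$ become false when the Euclidean norm is replaced by a general smooth, uniformly convex norm $H$. In every dimension $N\ge3$, and for a uniformly dense and $C^2$-open class of norms, we construct smooth nonlinearities and smooth convex domains, different from the Wulff shape, for which the exterior or the interior overdetermined problem has a solution. We also obtain positive solutions without Wulff symmetry in a Wulff ball and in the whole space.
\end{abstract}

\maketitle

\section{Introduction}

The potential of a charged conductor $\Om\subset\rn$, $N\ge3$, is the harmonic function $u$ in $\rn\setminus\overline\Om$ which equals $1$ on $\pa\Om$ and vanishes at infinity. Up to a factor, its Dirichlet energy is the \emph{Newtonian capacity} of $\Om$. By a theorem of Reichel \cite{Re}, the field intensity $|Du|$ can be constant on $\pa\Om$ only if $\Om$ is a ball. Reichel's theorem is in fact much more general. It applies to decaying solutions, with values between $0$ and $1$, of
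\begin{equation}\label{iso}
\Delta u+f(u,|Du|)=0,
\end{equation}
for every Lipschitz function $f$ which is nonincreasing in its first variable near $(0,0)$.

The other classical applications of the \emph{moving plane method} have the same scope. If a positive solution of \eqref{iso} in a smooth bounded domain has $u=0$ and $|Du|$ constant on the boundary, then the domain is a ball (Serrin \cite{Se}). Positive solutions in a ball which vanish on the boundary are radial (Gidas, Ni and Nirenberg \cite{GNN}). So are positive decaying solutions in $\rn$, under a monotonicity condition as above (see \cite{LN}). The form of $f$ hardly matters, since the proofs rest on the maximum principle and on the invariance of the equation under rigid motions.

\medskip

In an anisotropic medium the gradient is measured by a norm $H$, and \eqref{iso} turns into
\begin{equation}\label{eq}
\Delta_Hu+f(u,H(Du))=0,\qquad \Delta_Hu=\diver\big(H(Du)\nabla H(Du)\big).
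\end{equation}
Here $\Delta_H$ is the \emph{Finsler Laplacian}. The three boundary value problems above become
\begin{equation}\label{ext}
\begin{cases}
\Delta_Hu+f(u,H(Du))=0,\quad 0<u<1&\text{in }\rn\setminus\overline\Om,\\
u=1,\quad H(Du)=C&\text{on }\pa\Om,\\
u\to0,\quad Du\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
\begin{equation}\label{int}
\begin{cases}
\Delta_Hu+f(u,H(Du))=0,\quad u>0&\text{in }\Om,\\
u=0,\quad H(Du)=C&\text{on }\pa\Om,
\end{cases}
\end{equation}
and
\begin{equation}\label{dir}
\begin{cases}
\Delta_Hu+f(u,H(Du))=0,\quad u>0&\text{in }B_{H_0}(R),\\
u=0&\text{on }\pa B_{H_0}(R),
\end{cases}
\end{equation}
where $H_0$ is the dual norm and $B_{H_0}(R)=\{H_0<R\}$. The translates of the sets $B_{H_0}(R)$ are the \emph{Wulff shapes} of $H$. A function of $H_0$ solves \eqref{eq} exactly when the same function of $|x|$ solves \eqref{iso}. It is therefore natural to expect all the classical theorems to survive, with Wulff shapes in place of balls.

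This has been confirmed in many cases. Cianchi and Salani \cite{CS} and Wang and Xia \cite{WX} treated \eqref{int} with constant $f$. Bianchini, Ciraolo and Salani \cite{BCS} treated \eqref{ext} with $f=0$ and $\Om$ convex, which is the problem of the \emph{Finsler capacity}. There are extensions to the anisotropic $p$-Laplacian \cite{BC,XY}, to rough domains \cite{FZ} and to Hessian operators \cite{LL}. Wulff symmetry is also known for the critical power in the whole space \cite{CFR}, and for \eqref{dir} under structural conditions on $f=f(u)$ \cite{DPV}.

Since a general norm is not invariant under reflections in hyperplanes, all these works use integral identities instead of moving planes, and this is why they restrict $f$. They leave open whether the restrictions come from the method or from the problem, that is, whether the theorems of Reichel, Serrin and Gidas--Ni--Nirenberg hold for \eqref{eq} as they do for \eqref{iso}. We prove that they do not, even for convex domains.

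\subsection{Main results}

Let $\Sbb$ be the Euclidean unit sphere of $\rn$. A norm $H$ is called \emph{regular} if it is of class $C^\infty$ in $\rn\setminus\{0\}$ and $\nabla^2H^2$ is positive definite there. By a solution of \eqref{eq} we mean a weak solution of class $C^1$. It is smooth wherever its gradient does not vanish.

\begin{thm}\label{main}
Let $N\ge3$. There is a class $\cC$ of regular norms in $\rn$, open among regular norms in the topology of $C^2(\Sbb)$ and dense among all norms for uniform convergence on $\Sbb$, with the following property. If $H\in\cC$, each of the following statements holds for a suitable globally Lipschitz function $f\in C^\infty(\RR^2)$.
\begin{itemize}
\item[(i)] Problem \eqref{ext} has a solution $u\in C^\infty(\rn\setminus\Om)$, with $C>0$, for a smooth, bounded, uniformly convex domain $\Om$ which is not a Wulff shape.
\item[(ii)] Problem \eqref{int} has a solution, with $C>0$, for a smooth, bounded, uniformly convex domain $\Om$ which is not a Wulff shape.
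\item[(iii)] For some $R>0$, problem \eqref{dir} has a solution which is not a function of $H_0$.
\item[(iv)] Equation \eqref{eq} has a positive solution in $\rn$, vanishing at infinity, which is not a function of $H_0(x-x_0)$ for any $x_0$.
\end{itemize}
In {\rm(i)} and {\rm(iv)}, $f(u,q)=0$ for all small $u$.
\end{thm}

In particular, every norm, the Euclidean one included, is a uniform limit of regular norms for which all four symmetry statements fail. In (i) the function $f$ satisfies Reichel's assumptions, and outside a bounded set $u$ is a multiple of a Finsler capacitary potential.

The examples come in families depending on a small parameter $\eps$. As $\eps\to0$, the domains $\Om_\eps$ converge in $C^2$ to a Wulff shape, and the functions $f_\eps$ converge uniformly, with bounded Lipschitz constants, to a function $f_0(u)$ of $u$ alone. The dependence of $f_\eps$ on the gradient is essential for the construction. We make no claim about $f=f(u)$, about $N=2$, or about norms which are $C^2$-close to the Euclidean one.

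To our knowledge these are the first counterexamples to Wulff symmetry for \eqref{ext}, \eqref{int} and \eqref{dir} with a regular norm and a Lipschitz nonlinearity. Perturbations of balls which carry solutions of isotropic overdetermined problems were found in \cite{RRS,Ru}. In those works a hypothesis of the classical theorems is dropped, namely the decay at infinity or the sign of the solution. Here these hypotheses are kept and only the norm changes.

\medskip

The proof goes as follows. We look for a solution whose level sets are perturbations of order $\eps$ of Wulff spheres, and we let $f$ vary on the scale $\eps$ in its second variable. The first order problem is then still nonlinear. For a suitable $f_0$ it is an elliptic regularization, in the sense of Lions \cite{Li}, of a reaction--diffusion equation on $\Sbb$. Time corresponds to the logarithm of the radius, the diffusion is generated by Hilbert's operator from the Brunn--Minkowski theory, and the reaction term is at our disposal.

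The initial datum is the first order change of a Wulff sphere under a translation. The boundary conditions can be met if the solution loses its first moment without becoming constant. We achieve this by alternating the heat flow with increasing changes of the dependent variable, as in the scheme of \cite{MBO}. On the round sphere this is impossible, because the solution remains monotone along meridians. For suitable norms, however, the points which are farthest from a given point, in the metric of the diffusion, surround the origin. Varadhan's formula then shows that the moment can be removed.

\medskip

Section \ref{sec_prel} contains the preliminary results. There we define the class $\cC$, prove that it is open and dense, and solve the first order problem. Theorem \ref{main} is proved in Section \ref{sec_proof}. Two technical lemmas are proved in Appendices \ref{appA} and \ref{appB}.

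\section{Preliminaries}\label{sec_prel}

\subsection{Notations}
Throughout, $N\ge3$, $H$ is a regular norm and $V=H^2/2$. We write $D$ for the gradient in $x$ and $\nabla$ for the gradient of $H$ or $V$. The matrix $\nabla^2V$ is even, $0$-homogeneous and uniformly elliptic.

We say that finitely many vectors \emph{surround the origin} if the origin is an interior point of their convex hull. This property is preserved by small perturbations and by multiplying each vector by a positive number. We denote by $\cM$ the set of smooth increasing diffeomorphisms of $\RR$.

\subsection{Finsler Laplacian in polar coordinates}
Every $x\ne0$ can be written uniquely as $x=r\nabla H(\theta)$ with $r>0$ and $\theta\in\Sbb$. Then $r=H_0(x)$ and $DH_0(x)=\theta/H(\theta)$. Let $A(\theta)$ be the restriction of $\nabla^2H(\theta)$ to $\theta^\perp$, and set
\[
g=\frac{A}{H},\qquad dS=\det A\,d\theta,\qquad d\sigma=H\,dS .
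\]
Thus $g$ is a Riemannian metric on $\Sbb$, $S$ is the area measure of $B_{H_0}(1)$, and $dx=r^{N-1}dr\,d\sigma$. The space $L^2(\Sbb)$ and mean values always refer to $\sigma$. Let $\cL$ be the self-adjoint operator defined by
\[
\int_\Sbb\phi\,\cL\phi\,d\sigma=\int_\Sbb\big((N-1)\phi^2-|d\phi|_g^2\big)\,d\sigma .
\]
From $\nabla^2V=\nabla H\otimes\nabla H+H\nabla^2H$ we get $\langle\nabla^2V(\theta)D\phi;D\phi\rangle=\phi_r^2+r^{-2}|d_\theta\phi|_g^2$. Hence the linearization of $\Delta_H$ at any function of $r$ with nonzero derivative is
\begin{equation}\label{lin}
\phi\mapsto\phi_{rr}+\frac{N-1}{r}\phi_r+\frac1{r^2}(\cL-N+1)\phi .
\end{equation}

We use the following theorem of Hilbert, see \cite[\S52]{BF} and \cite[Section 5]{KM}. The only positive eigenvalue of $\cL$ is $N-1$, and its eigenfunctions are the constants. The kernel of $\cL$ consists of the functions
\[
\ell_b(\theta)=\frac{\langle b;\theta\rangle}{H(\theta)},\qquad b\in\rn .
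\]
All other eigenvalues are of the form $-\la$ with $\la\ge\la_*>0$. Accordingly, we speak of the \emph{constant}, \emph{linear} and \emph{higher} components of a function on $\Sbb$.

We denote by $\Pi\phi$ the function $\phi$ minus its mean value. The \emph{moment} of $\phi$ is
\[
\mom(\phi)=\int_\Sbb\phi(\theta)\,\theta\,dS\in\rn .
\]
Since $\langle b;\mom(\phi)\rangle=\int\phi\,\ell_b\,d\sigma$, the moment depends only on the linear component of $\phi$, and it determines that component.

\subsection{Finsler torsion and capacity near the Wulff shape}
Let $R\ne R'$ be positive numbers, let $\varphi\in C^3(\Sbb)$ and let $\eps>0$ be small. We consider two cases:
\[
\begin{array}{llll}
R'<R:&U(r)=c-r^2/2,& c_0=N,&\Om_\varphi=\{r<R-\eps\varphi(\theta)\};\\[2pt]
R'>R:&U(r)=r^{2-N}/(N-2),& c_0=0,&\Om_\varphi=\{r>R-\eps\varphi(\theta)\}.
\end{array}
\]
In the first case $c$ is any constant and $\Om_\varphi$ includes the origin. Let $v$ solve
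\begin{equation}\label{aux}
\Delta_Hv+c_0=0\quad\text{in }\Om_\varphi,\qquad v=U(R)\quad\text{on }\pa\Om_\varphi,
\end{equation}
with $v\to0$ at infinity in the second case. In the first case $v$ is the minimizer of a strictly convex functional, and $v\ge U(R)$. In the second case $v$ is a multiple of the Finsler capacitary potential of a convex body. By \cite[Theorem 2.5]{BCS} it then satisfies $0<v<U(R)$ and $Dv\neq0$, and $Dv\to0$ at infinity.

For $\la\ge1-N$ let $\alpha(\la)$ be the larger root of $\alpha(\alpha+N)=\la$. Let $\cT$ be the smoothing operator which multiplies each eigenfunction of $\cL$ with eigenvalue $-\la$ by $\exp\big(-\alpha(\la)\,|\log(R'/R)|\big)$.

\begin{lem}\label{match}
Let $\varphi$ range in a bounded subset of $C^3(\Sbb)$. For small $\eps$, the level set $\{v=U(R')\}$ is a graph $\{r=R'-\eps\,\cT_\eps\varphi(\theta)\}$. For every $k$, the map $\cT_\eps$ is continuous with values in $C^k(\Sbb)$ and has bounded image. Moreover $\cT_\eps\varphi\to\cT\varphi$ in $C^k(\Sbb)$ as $\eps\to0$, uniformly in $\varphi$.
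\end{lem}

The proof is given in Appendix \ref{appA}.

\subsection{The class $\cC$}

\begin{defn}\label{defC}
A regular norm belongs to $\cC$ if there are $b\in\rn$, $\tau>0$ and $\Gamma_0,\Gamma_1,\dots,\Gamma_M\in\cM$ such that, with $z=e^{\tau\cL}\Gamma_0(\ell_b)$, the vectors $\mom(\Gamma_1(z)),\dots,\mom(\Gamma_M(z))$ surround the origin.
\end{defn}

This condition can be checked by looking at distances.

\begin{lem}\label{crit}
Let $\zeta_0\in\Sbb$ and let $d$ be the $g$-distance from $\zeta_0$. If, for some numbers $t_1,\dots,t_M$, the vectors $\int_{\{d>t_k\}}\theta\,dS$ surround the origin, then $H\in\cC$.
\end{lem}

\begin{proof}
By monotone convergence there are continuous nondecreasing functions $\chi_k$ such that the vectors $\mom(\chi_k(d))$ surround the origin. Let $\mathsf k_\tau$ be the kernel of $e^{\tau\cL}$. Varadhan's formula \cite{Va,No} states that $-4\tau\log\mathsf k_\tau(\zeta_0,\cdot)\to d^2$ uniformly on $\Sbb$ as $\tau\to0$. So, for some small $\tau$, there are continuous nondecreasing functions $\tilde\chi_k$ such that the vectors $\mom\big(\tilde\chi_k(-\mathsf k_\tau(\zeta_0,\cdot))\big)$ surround the origin.

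Take $b=-\nabla H(\zeta_0)$. Then $\ell_b\ge-1$, with equality only at $\zeta_0$. Let $\Gamma^\delta(p)=-c_\delta(\delta-1-p)_+$, with $c_\delta>0$ chosen so that $\int\Gamma^\delta(\ell_b)\,d\sigma=-1$. The function $\Gamma^\delta$ is nondecreasing, and $e^{\tau\cL}\Gamma^\delta(\ell_b)\to-\mathsf k_\tau(\zeta_0,\cdot)$ uniformly as $\delta\to0$. It remains to fix a small $\delta$ and to approximate $\Gamma^\delta$ and the $\tilde\chi_k$, uniformly on compact intervals, by elements of $\cM$.
\end{proof}

\begin{prop}\label{dense}
The class $\cC$ is open among regular norms in the topology of $C^2(\Sbb)$. Every norm is a uniform limit on $\Sbb$ of elements of $\cC$.
\end{prop}

\begin{proof}
If regular norms converge in $C^2(\Sbb)$, then $g$, $\ell_b$ and the density of $\sigma$ converge uniformly. The functions $z$ in Definition \ref{defC} therefore converge in $L^2$ and stay bounded, so the moments converge. This proves that $\cC$ is open.

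Any norm can be smoothed by averaging it over rotations against a smooth approximate identity, and then adding a small multiple of $|\cdot|$. This gives regular norms which converge to it uniformly on $\Sbb$, and locally in $C^2$ on any open subset of $\Sbb$ where it is smooth. It is thus enough to approximate a given regular norm $H$. We shall make the metric almost vanish outside a system of thin walls.

\emph{First step: the walls.} For small $\kappa>0$ let
\[
O=\big\{\theta\in\Sbb:\ \theta_N>\kappa\,{\rm Re}(\theta_1+i\theta_2)^3\big\}.
\]
Its boundary is a smooth hypersurface close to the equator, and $\Sbb\setminus\pa O$ has the two components $O$ and $-O$. The set $O$ contains $-e_1$ and its rotations by $\pm2\pi/3$ in the $(\theta_1,\theta_2)$-plane. These three points add up to zero. Being open, $O$ is then contained in no closed hemisphere, and we can pick distinct points $\zeta_1,\dots,\zeta_M\in O$ which surround the origin.

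Choose disjoint closed spherical caps $E_k\subset O$ centered at $\zeta_k$, with $E_M$ small and each $E_{k-1}$ much smaller than $E_k$. Then the vectors
\[
\mathbf v_k=\int_{E_1\cup\dots\cup E_k}\theta\,dS,\qquad k=1,\dots,M,
\]
point almost in the directions $\zeta_k$, so they surround the origin. Fix $\zeta_0\in-O$ outside all the caps $-E_k$.

Let $\cW_0$ be the open $\delta_0$-neighborhood of $\pa O$, and let $\cW_k$ be the open $\delta_k$-neighborhood of $\pa E_k$, in the round metric. The width $\delta_0$ is small, and each $\sqrt{\delta_{k+1}}$ is much smaller than $\delta_k$. Let $\cW$ be the union of the walls $\cW_0,\pm\cW_1,\dots,\pm\cW_M$. Since $N\ge3$, the components of $\Sbb\setminus\cW$ are compact sets $\pm Q_0,\dots,\pm Q_M$, where $Q_k=E_k\setminus\cW_k$ for $k\ge1$, and $Q_0\subset O$ is adjacent to all of $\cW_0,\dots,\cW_M$. We have $\zeta_0\in-Q_0$.

\emph{Second step: the norms.} We claim that there are regular norms $H_j\to H$, with metrics $g_j$, and constants $c,C>0$ depending only on $H$, such that:
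\begin{itemize}
\item[(a)] every great circle arc of round length $l\le1$ has $g_j$-length at most $C\sqrt l$;
\item[(b)] every curve which crosses $\cW_k$ has $g_j$-length at least $c\delta_k$;
\item[(c)] the $g_j$-diameters of the sets $\pm Q_k$ tend to $0$.
\end{itemize}
Let $\theta(t)$ be a great circle with unit speed and $h(t)=H_j(\theta(t))$. Then $g_j(\dot\theta,\dot\theta)=(h''+h)/h$, and $\int_0^{2\pi}(h''+h)\,dt=\int_0^{2\pi}h\,dt$. Hence (a) follows from the Cauchy--Schwarz inequality for any regular norm uniformly close to $H$.

For $\zeta\in\Sbb$, the open set $\{\theta\in\Sbb:(1+1/j)\langle\nabla H(\zeta);\theta\rangle>H(\theta)\}$ contains $\zeta$, and its diameter tends to $0$ as $j\to\infty$, uniformly in $\zeta$. Cover $\Sbb\setminus\cW$ by finitely many such sets, corresponding to points $\zeta^i\in\Sbb\setminus\cW$, and put
\[
\tilde H_j(\xi)=\max\Big\{H(\xi),\ \max_i\,(1+1/j)\,|\langle\nabla H(\zeta^i);\xi\rangle|\Big\}.
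\]
This is a norm between $H$ and $(1+1/j)H$. Near $\Sbb\setminus\cW$ it is the maximum of finitely many linear functions. For large $j$ it equals $H$ near the closed middle half of each wall.

Now smooth $\tilde H_j$ as described above. On the middle halves of the walls the metrics converge to $g$, which gives (b). Consider an arc contained in the open set where $\tilde H_j>H$. Along it, the nonnegative measures $(h''+h)\,dt$ converge weakly to a finite sum of atoms. Applying the Cauchy--Schwarz inequality separately near the atoms and away from them, we see that the length of the arc tends to $0$. Any two points of $Q_k$, or of $-Q_k$, are joined by finitely many such arcs. Since the distances are equicontinuous by (a), the diameters of these sets tend to $0$. A sufficiently fine smoothing of $\tilde H_j$ is therefore the required $H_j$.

\emph{Third step: the distances.} Let $d_j$ be the $g_j$-distance from $\zeta_0$, and let $m_j=\min_{Q_0}d_j$. By (b), $m_j\ge c\delta_0$. A curve from $\zeta_0$ to $Q_k$, $k\ge1$, must meet $Q_0$ and afterwards cross $\cW_k$. So, up to errors which tend to $0$ as $j\to\infty$, we have
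\[
d_j=0\ \text{ on }-Q_0,\qquad d_j=m_j\ \text{ on }Q_0,
\]
and, for $k\ge1$,
\[
d_j\le C\sqrt{2\delta_k}\ \text{ on }-Q_k,\qquad
m_j+c\delta_k\le d_j\le m_j+C\sqrt{2\delta_k}\ \text{ on }Q_k .
\]
By the choice of the widths, for large $j$ and $k=1,\dots,M$,
\[
\{d_j>m_j+c\delta_k/2\}\setminus\cW=Q_1\cup\dots\cup Q_k .
\]
Thus this superlevel set differs from $E_1\cup\dots\cup E_k$ by a subset of $\cW$.

The area measures $S_j$ converge weakly to $S$, see \cite[Section 4.2]{Sc}. Hence the integral of $\theta\,dS_j$ over the superlevel set differs from $\mathbf v_k$ by at most $S(\overline\cW)+o(1)$. If $\delta_0$ was chosen small enough, these integrals surround the origin for large $j$. Then $H_j\in\cC$ by Lemma \ref{crit}.
\end{proof}

\subsection{A reaction--diffusion equation on the sphere}
From now on $H\in\cC$, and $b$ is as in Definition \ref{defC}. Let $I$ be a finite union of bounded open intervals. For $\mu>0$ we give $L^2(I\times\Sbb)$ the norm
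\[
\|G\|_\mu^2=\int_Ie^{-2\mu|s|}\int_\Sbb G^2\,d\sigma\,ds .
\]
The following lemma, proved in Appendix \ref{appB}, will be used twice.

\begin{lem}\label{fix}
Let $\Phi_a(s,p)$ be smooth in $(a,s,p)$, where $a$ ranges in an open subset of a Euclidean space. Assume that $\Phi_a$ vanishes outside a fixed compact subset of $I\times\RR$ and that $|\pa_p\Phi_a|\le L$. Let $K_j$ be linear operators on $L^2(I\times\Sbb)$, of norm at most $1/(2L)$ with respect to $\|\cdot\|_\mu$, which converge strongly to $K$. Then the equation
\[
P=\ell_b+K_j\Phi_a(s,P)
\]
has a unique solution $P_{j,a}$. The maps $a\mapsto P_{j,a}$ and $a\mapsto\Phi_a(s,P_{j,a})$ are of class $C^1$, and they converge in $C^1_{\rm loc}$ to the corresponding maps for $K$.
\end{lem}

\begin{prop}\label{rd}
There are $T>\delta>0$ and a smooth family of functions $F_a(s,p)$, with $a$ near a point $a_0\in\rn$, which vanish outside a fixed compact subset of $(0,T-\delta)\times\RR$ and have the following property. Let $P_a$ solve
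\begin{equation}\label{rdeq}
\pa_sP=\cL P+\Pi F_a(s,P)\quad\text{in }(0,T)\times\Sbb,\qquad P(0)=\ell_b .
\end{equation}
Then the map $a\mapsto\mom(P_a(T))$ vanishes at $a_0$ and has invertible differential there. Moreover $P_{a_0}$ does not vanish identically on $(T-\delta,T)\times\Sbb$.
\end{prop}

\begin{proof}
Adding a constant to $\Gamma_0$ changes $z$ by a constant, and adding a constant to $\Gamma_k$ does not change its moment. So we may assume that $\Gamma_0(\ell_b)$ and all the $\Gamma_k(z)$ have zero mean. For $a$ near $0$ in $\rn$ there is a convex combination $\Gamma^a$ of $\Gamma_1,\dots,\Gamma_M$, depending affinely on $a$, with $\mom(\Gamma^a(z))=a$. The function $z$ is not constant, so $\Gamma^a(z)\not\equiv0$.

Let $\beta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $\Gamma\in\cM$, the isotopy $(1-\beta(s))\,{\rm id}+\beta(s)\Gamma$ is the flow of the vector field
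\[
X_\Gamma(s,\cdot)=\beta'(s)\,(\Gamma-{\rm id})\circ\big((1-\beta(s))\,{\rm id}+\beta(s)\Gamma\big)^{-1}.
\]
Let $\Phi_a(s,p)$ be equal to $X_{\Gamma_0}(s,p)$ for $s\in(0,1)$, to $0$ for $s\in[1,2]$, and to $X_{\Gamma^a}(s-2,p)$ for $s\in(2,3)$. We multiply it by a cutoff in $p$ which equals $1$ on a large interval. For $\eta\ge0$ let $\kappa_\eta=\tau$ on $[1,2]$ and $\kappa_\eta=\eta$ elsewhere, and consider
\begin{equation}\label{rdeta}
\pa_sP=\kappa_\eta(s)\cL P+\Pi\Phi_a(s,P)\quad\text{in }(0,3)\times\Sbb,\qquad P(0)=\ell_b .
\end{equation}
For $\eta=0$ the solution is explicit. It passes from $\ell_b$ to $\Gamma_0(\ell_b)$, then to $z$, then to $\Gamma^a(z)$. Its mean is zero at all times, so $\Pi$ has no effect. In particular $\mom(P(3))=a$.

Since $\cL\ell_b=0$, problem \eqref{rdeta} reads $P=\ell_b+K_\eta\Phi_a(s,P)$ with
\[
K_\eta G(s)=\int_0^s\exp\Big(\cL\int_{s'}^s\kappa_\eta\Big)\,\Pi G(s')\,ds' .
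\]
On functions of zero mean we have $\cL\le0$. Hence $K_\eta$ has norm at most $1/\mu$ with respect to $\|\cdot\|_\mu$, and $K_\eta\to K_0$ strongly as $\eta\to0$. We apply Lemma \ref{fix} with $\mu$ large. It shows that
\[
a\mapsto\mom(P(3))=\mom(\ell_b)+\int_0^3\mom(\Phi_a(s,P))\,ds
\]
converges in $C^1$ to the identity. For small $\eta>0$ this map has a nondegenerate zero $a_0$ close to $0$. By the convergence in $L^2$, the solution does not vanish identically on a final interval where $\Phi_a=0$.

We fix such an $\eta$ and take $\int_0^s\kappa_\eta$ as the new time. This turns \eqref{rdeta} into \eqref{rdeq}. The new reaction term is smooth because $\Phi_a$ vanishes near $s=1$ and $s=2$.
\end{proof}

\subsection{The first order problem}\label{sec_model}
Let $T$ and $F_a$ be given by Proposition \ref{rd}, and set
\[
s_*=T+5,\qquad Z=[-s_*,s_*]\times\Sbb,\qquad I=\{2<|s|<T+2\},\qquad\cG=C^\infty_c(I\times\RR).
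\]
For $\La\ge1$ fix a smooth, even, positive function $\varrho$ on $\RR$ such that
\begin{equation}\label{rho}
\varrho(s)=e^{\La|s|}\ \text{ for }1\le|s|\le T+3,\qquad
\varrho(s)=\sqrt\La\,e^{-N\sqrt\La|s|}\ \text{ for }|s|\ge s_*-1 .
\end{equation}
For a function $\psi$ on $Z$ define
\[
\sP\psi=\La^{-1}\varrho\,\psi_s,\qquad\cD\psi=(\sP\psi)_s+\varrho\,\cL\psi .
\]
At each end $s=\pm s_*$ we impose one of the conditions
\[
{\rm(N)}\ \ \sP\psi=0,\qquad{\rm(D)}\ \ \psi=0,\qquad
{\rm(M)}\ \ \psi(\pm s_*)-\cT\psi(\pm(s_*-1))=0,
\]
where $\cT$ is the operator of Lemma \ref{match} with $|\log(R'/R)|=\sqrt\La$. At most one end is of type (D). The pair formed by the two left-hand sides is denoted by $\cE\psi$. The problem to be solved is
\begin{equation}\label{model}
\cD\psi=\gamma(s,\sP\psi)\quad\text{in }Z,\qquad\cE\psi=0,
\end{equation}
where both $\psi$ and $\gamma\in\cG$ are unknown.

We first look at $\cD\psi=G$, with $G$ supported in $\overline I\times\Sbb$. Take the component along an eigenfunction with eigenvalue $-\la$. With the same letters for the coefficients, and with $P=\sP\psi$, we get
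\begin{equation}\label{ode}
P'-\la\varrho\psi=G,\qquad\psi'=\La P/\varrho .
\end{equation}
For $|s|\ge s_*-1$ the solutions are combinations of $e^{-\alpha\sqrt\La|s|}$, where $\alpha$ runs over the two distinct roots of $\alpha(\alpha+N)=\la$. Condition (M) selects the root $\alpha(\la)$.

If $\la>0$, then $\alpha(\la)>0$. So each of the three conditions amounts to a Dirichlet, Neumann or Robin condition for which
\begin{equation}\label{sign}
\pm\psi P\le0\quad\text{at }s=\pm s_* .
\end{equation}
The boundary value problem for \eqref{ode} is then coercive, uniformly in $\la\ge\la_*$, and has a unique solution. If $\la=0$, conditions (N) and (M) both say that $P=0$ near the end.

For $G\in L^2(I\times\Sbb)$, extended by zero, we define $\psi[G]\in W^{1,2}(Z)$ as follows. Its constant component is zero. Its linear component solves \eqref{ode} with $\psi=P=0$ at $s=0$. Its higher components solve \eqref{ode} with the boundary conditions. Thus $\cD\psi[G]=\Pi G$. Let $K_\La G$ be the restriction of $\sP\psi[G]$ to $I\times\Sbb$, and let
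\[
K_\infty G(s)=\int_{\pm2}^se^{|s-s'|\cL}\,\Pi G(s')\,ds'\qquad\text{for }s\in I,\ \pm s>0 .
\]

\begin{lem}\label{reg}
As $\La\to\infty$, $K_\La\to K_\infty$ strongly. For every $\mu>0$, the norm of $K_\La$ with respect to $\|\cdot\|_\mu$ is at most $2/\mu$ when $\La$ is large.
\end{lem}

\begin{proof}
On constant and linear components $K_\La$ coincides with $K_\infty$, whose norm is at most $1/\mu$. Consider then \eqref{ode} with $\la\ge\la_*$. By symmetry it is enough to study $P$ for $s>0$. We assume $\La\ge\max\{1,1/\la_*,2\mu\}$.

From \eqref{ode},
\[
\la(\psi P)'=\frac{P'(P'-G)+\la\La P^2}{\varrho}.
\]
Integrating and using \eqref{sign}, we find
\[
\int_{-s_*}^{s_*}\frac{P'^2+2\la\La P^2}{\varrho}\,ds\le\int_I\frac{G^2}{\varrho}\,ds\le e^{-2\La}\int_IG^2\,ds .
\]
Since $\varrho\le e^{3\La/2}$ on $[1,3/2]$, this gives
\begin{equation}\label{P1}
P(1)^2\le Ce^{-\La/2}\int_IG^2\,ds,
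\end{equation}
with $C$ depending only on $\la_*$.

On $[1,T+3]$ set $Y=-\varrho\psi$ and $J=P^2-\la Y^2/\La$. Then
\begin{equation}\label{PY}
P'+\la Y=G,\qquad Y'=\La(Y-P),\qquad J'=2PG-2\la Y^2 .
\end{equation}
We claim that $J(T+2)\ge0$. For $s\ge T+2$ we have $G=0$, so
\begin{equation}\label{mono}
(\psi P)'=\La P^2/\varrho+\la\varrho\psi^2\ge0 .
\end{equation}
By \eqref{sign}, it follows that $PY\ge0$ on $[T+2,T+3]$. Suppose that $J(T+2)<0$. Then $J<0$ on this interval, by \eqref{PY}. Hence $y=P/Y$ takes its values in $[0,y_*)$, where $y_*=\sqrt{\la/\La}$. But
\[
-y'=\La(y_*^2-y^2)+\La y\ge\La y_*(y_*-y)+\La y\ge\min\{\sqrt{\la\La},\La\}\,y_*\ge y_* ,
\]
which is impossible on an interval of length one. The claim is proved.

By \eqref{PY},
\[
(e^{-2\mu s}J)'=e^{-2\mu s}\big(2PG-2\mu P^2-2\la(1-\mu/\La)Y^2\big).
\]
We integrate over $[1,T+2]$ and use the claim, together with $2PG\le\mu P^2+G^2/\mu$. This yields
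\begin{equation}\label{en}
\int_1^{T+2}e^{-2\mu s}(\mu P^2+\la Y^2)\,ds\le P(1)^2+\frac1\mu\int_2^{T+2}e^{-2\mu s}G^2\,ds .
\end{equation}
Estimates \eqref{P1} and \eqref{en} are uniform in $\la$, and they give the bound on the norm.

Now fix $\la$ and $G$, and let $\La\to\infty$. By \eqref{en} and \eqref{PY}, $Y$ is bounded in $L^2(1,T+2)$ and $P$ is bounded in $W^{1,2}(1,T+2)$. Also $Y-P=Y'/\La\to0$ in distributions. Therefore $P$ converges uniformly to the solution of $P'+\la P=G$ with $P(1)=0$. So $K_\La G\to K_\infty G$ whenever $G$ has finitely many components, and the uniform bound extends this to all $G$.
\end{proof}

\begin{prop}\label{modelprop}
If $\La$ is large, problem \eqref{model} has a solution $\psi_0\in C^\infty(Z)$, $\gamma_0\in\cG$ with the following properties.
\begin{itemize}
\item[(a)] The function $\psi_0(s,\cdot)$ has a nonzero higher component for $s=\pm(s_*-1)$, and also at every end of type {\rm(N)}.
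\item[(b)] For all smooth data $h$ and $\eta$ there are $\phi\in C^\infty(Z)$ and $\gamma\in\cG$ such that
\[
\cD\phi-\pa_p\gamma_0(s,\sP\psi_0)\,\sP\phi-\gamma(s,\sP\psi_0)=h,\qquad\cE\phi=\eta .
\]
\end{itemize}
\end{prop}

\begin{proof}
For $a=(a_+,a_-)$ near $(a_0,a_0)$, put $\Phi_a(s,p)=\pm F_{a_\pm}(|s|-2,p)$ for $s\in I$, $\pm s>0$. Consider
\begin{equation}\label{fixP}
P=\ell_b+K_\La G,\qquad G=\Phi_a(s,P),
\end{equation}
and the two vectors
\[
\mom_\pm(a)=\mom(\ell_b)+\int_0^{\pm(T+2)}\mom(G(s))\,ds .
\]
With $K_\infty$ in place of $K_\La$, the solution is $P_{a_\pm}(|s|-2)$, and $\mom_\pm(a)=\mom(P_{a_\pm}(T))$. We apply Lemmas \ref{fix} and \ref{reg}, with $\mu$ large, and Proposition \ref{rd}. For large $\La$, the map $a\mapsto(\mom_+(a),\mom_-(a))$ has a nondegenerate zero. For this $a$, the solution $P$ does not vanish identically on either of the two intervals $T+2-\delta<|s|<T+2$. We fix such $\La$ and $a$, and set
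\[
\psi_0=\psi[G]+\ell_b\int_0^s\frac{\La}{\varrho}\,ds'+\ell_{b'},
\]
with $b'\in\rn$ to be chosen. Then $\sP\psi_0=P$ on $I\times\Sbb$, and $\cD\psi_0=\Pi\Phi_a(s,\sP\psi_0)$.

Since $\mom_\pm(a)=0$, the linear component of $\sP\psi_0$ vanishes for $|s|\ge T+2-\delta$. So the conditions (N) and (M) hold. If there is an end of type (D), we choose $b'$ so that the linear component of $\psi_0$ vanishes there. Otherwise we take $b'=0$. Thus $\cE\psi_0=0$.

The function $\cD\psi_0$ is bounded, so $\psi_0\in C^{1,1/2}$ in the interior by the $W^{2,q}$ estimates. Schauder theory then shows that $\psi_0$ is smooth. It is smooth up to the ends as well, since $\cD\psi_0=0$ near them and $\cT$ is smoothing. Let $\overline G(s)$ be the mean of $G(s,\cdot)$. We take $\gamma_0(s,p)=\Phi_a(s,p)-\overline G(s)$, multiplied by a cutoff in $p$ which equals $1$ near the range of $\sP\psi_0$. Then \eqref{model} holds.

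To prove (a), note that on $[T+2-\delta,s_*]$ the function $\sP\psi_0$ has no constant or linear component and does not vanish identically. Some higher component of $\psi_0$ is therefore a nontrivial solution of \eqref{ode} with $G=0$ on this interval. For it, \eqref{mono} is strict, so \eqref{sign} gives $\psi P<0$ for $s<s_*$. At an end of type (N) we have $P=0$, so $\psi\ne0$ there by uniqueness for \eqref{ode}. The other end is treated in the same way.

To prove (b), we first reduce to the case in which $\eta=0$ and $h$ has compact support in $I\times\Sbb$. The problem $(\cD,\cE)$ is a compact perturbation of an invertible problem with Dirichlet or Neumann conditions, and it commutes with the decomposition into components. On higher components it is injective, by \eqref{sign} and \eqref{mono}, and hence invertible. On each of the remaining $N+1$ components we have an ordinary differential equation. We take a solution satisfying the left boundary condition and one satisfying the right boundary condition, and we join them by a cutoff inside $I$. This produces a smooth $\phi_1$ with $\cE\phi_1=\eta$ such that $\cD\phi_1-h$ has compact support in $I\times\Sbb$. Since $\gamma_0\in\cG$, subtracting $\phi_1$ gives the reduction.

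For such an $h$ and any $\dot a\in\RR^{2N}$, the linear equation
\[
\dot P=K_\La\dot G,\qquad\dot G=\pa_p\Phi_a(s,P)\,\dot P+\pa_a\Phi_a(s,P)\,\dot a+h,
\]
is uniquely solvable, by the contraction principle. The two vectors $\int_0^{\pm(T+2)}\mom(\dot G)\,ds$ depend affinely on $\dot a$. The linear part of this dependence is the differential of $(\mom_+,\mom_-)$, which is invertible. We choose $\dot a$ so that both vectors vanish.

As before, for a suitable $b'$ the function $\phi=\psi[\dot G]+\ell_{b'}$ is smooth and satisfies $\cE\phi=0$ and $\cD\phi=\Pi\dot G$. This is the required equation, where $\gamma(s,p)$ is $\pa_a\Phi_a(s,p)\,\dot a$ minus the mean of $\dot G(s,\cdot)$, again with a cutoff in $p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

By Proposition \ref{dense}, it remains to prove (i)--(iv) for $H\in\cC$. We choose the conditions at the ends $s=-s_*$ and $s=s_*$, in this order, as follows:
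\[
\text{(i): (N), (M);}\qquad\text{(ii): (M), (N);}\qquad\text{(iii): (M), (D);}\qquad\text{(iv): (M), (M).}
\]
Let $\La$, $\psi_0$ and $\gamma_0$ be given by Proposition \ref{modelprop}.

\emph{First step: a solution with Wulff symmetry.} We link the variables $r$ and $s$ by $r=e^{\sqrt\La s}$. The values $s=\pm s_*$ and $s=\pm(s_*-1)$ correspond to radii $r_\pm$ and $\hat r_\pm$, with $r_-<\hat r_-<\hat r_+<r_+$. Set
\[
\omega(r)=\frac{r\varrho(s)}{\sqrt\La},\qquad U(r)=\int_r^\infty\big(\omega(t)\,t^{1-N}\big)^{1/2}dt .
\]
Then $\omega=r^{N-1}U'^2$, and
\begin{equation}\label{rs}
\sP\psi=\omega\psi_r,\qquad\cD\psi=\sqrt\La\,r\Big((\omega\psi_r)_r+\frac{\omega}{r^2}\cL\psi\Big).
\end{equation}
By \eqref{rho}, $U(r)=U(0)-r^2/2$ for $r\le\hat r_-$, and $U(r)=r^{2-N}/(N-2)$ for $r\ge\hat r_+$. Define $f_0$ by
\[
f_0(U(r))=-U''(r)-\frac{N-1}{r}U'(r).
\]
It extends to a smooth function on $\RR$ which equals $0$ for $u\le U(\hat r_+)$ and $N$ for $u\ge U(\hat r_-)$. The function $U(H_0)$ solves $\Delta_Hu+f_0(u)=0$.

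\emph{Second step: moving the level sets.} We identify $Z$ with the annulus $\{r_-\le H_0\le r_+\}$. Let $\psi$ range in a bounded subset of $W^{N+2,2}(Z)\subset C^3(Z)$. For small $\eps$, the map
\[
\Theta(r,\theta)=(r-\eps\psi(r,\theta),\theta)
\]
is a diffeomorphism of $Z$ onto its image. On $\Theta(Z)$ we put
\[
w=H_0\circ\Theta^{-1},\qquad u=U(w).
\]
Since $\nabla V$ is odd and $1$-homogeneous, $H(Du)=|U'(w)|\,H(Dw)$ and
\begin{equation}\label{chain}
\Delta_Hu+f_0(u)=U'(w)\Big(\Delta_Hw-\frac{N-1}{w}\Big)+U''(w)\big(H(Dw)^2-1\big).
\end{equation}
Define
\[
\cD_\eps(\psi)=\frac{\sqrt\La\,r\omega}{\eps U'}\,\big(\Delta_Hu+f_0(u)\big)\circ\Theta,\qquad
\sP_\eps(\psi)=\frac{\omega}{\eps}\,\big(H(Dw)\circ\Theta-1\big).
\]
Both $\eps\cD_\eps(\psi)$ and $\eps\sP_\eps(\psi)$ are smooth functions of the point and of the derivatives of $\eps\psi$, up to order two and one respectively. They vanish when $\eps\psi=0$. Hence $\cD_\eps(\psi)\in W^{N,2}(Z)$ and $\sP_\eps(\psi)\in W^{N+1,2}(Z)$ depend smoothly on $(\eps,\psi)$, up to and including $\eps=0$.

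To first order $w=r+\eps\psi$. By \eqref{lin}, to the same order,
\[
H(Dw)=1+\eps\psi_r,\qquad
\Delta_Hw-\frac{N-1}{w}=\eps\Big(\psi_{rr}+\frac{N-1}{r}\psi_r+\frac1{r^2}\cL\psi\Big).
\]
Using \eqref{chain}, \eqref{rs} and $\omega'/\omega=(N-1)/r+2U''/U'$, we obtain $\cD_0=\cD$ and $\sP_0=\sP$.

Suppose now that
\begin{equation}\label{nonlin}
\cD_\eps(\psi)=\gamma(s,\sP_\eps(\psi))\quad\text{in }Z
\end{equation}
for some $\gamma\in\cG$. Then $u$ solves \eqref{eq} in $\Theta(Z)$, with $f$ defined by
\begin{equation}\label{deff}
f(U(r),q)=f_0(U(r))-\frac{\eps U'(r)}{\sqrt\La\,r\,\omega(r)}\;\gamma\bigg(s,\frac{\omega(r)}{\eps}\Big(\frac{q}{|U'(r)|}-1\Big)\bigg).
\end{equation}
The last term is smooth and has compact support in $\{U(\hat r_+)<u<U(\hat r_-)\}\times\RR$. We extend it by zero.

\emph{Third step: solving the equation.} Let $\cE_\eps$ be obtained from $\cE$ by replacing $\sP$ with $\sP_\eps$ in condition (N). It takes values in a product $\mathcal Y$ of two trace spaces: $W^{N+1/2,2}(\Sbb)$ for an end of type (N), and $W^{N+3/2,2}(\Sbb)$ for the other types. Set
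\[
\mathcal F(\eps,\psi,\gamma)=\big(\cD_\eps(\psi)-\gamma(s,\sP_\eps(\psi)),\ \cE_\eps(\psi)\big)\in W^{N,2}(Z)\times\mathcal Y .
\]
Then $\mathcal F(0,\psi_0,\gamma_0)=0$. At this point, the differential of $\mathcal F$ with respect to $\psi$ is a compact perturbation of an elliptic boundary value problem. Its range is therefore closed and of finite codimension. Smooth data are dense, so Proposition \ref{modelprop}(b) provides a finite dimensional space $\cG_1\subset\cG$ such that the differential with respect to $(\psi,\gamma)$, with $\gamma\in\gamma_0+\cG_1$, is onto.

By the implicit function theorem, for small $\eps$ and for $\eta$ in a small closed ball of $\mathcal Y$, there are $\psi(\eps,\eta)$ and $\gamma(\eps,\eta)\in\gamma_0+\cG_1$ such that
\[
\mathcal F\big(\eps,\psi(\eps,\eta),\gamma(\eps,\eta)\big)=(0,\eta).
\]
They depend continuously on $(\eps,\eta)$ and reduce to $\psi_0,\gamma_0$ at $(0,0)$.

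At an end of type (M), let $\cT_\eps$ be the map of Lemma \ref{match} with $R=\hat r_\pm$ and $R'=r_\pm$. For fixed $\eps>0$ we define a map $\eta\mapsto\tilde\eta$ by
\[
\tilde\eta_\pm=(\cT_\eps-\cT)\big(\psi(\eps,\eta)(\hat r_\pm,\cdot)\big)
\]
at the ends of type (M), and by $\tilde\eta_\pm=0$ at the other ends. By Lemma \ref{match} this map is continuous and compact, and it tends uniformly to $0$ as $\eps\to0$. For small $\eps$, Schauder's theorem gives a fixed point $\eta_\eps$, and $\eta_\eps\to0$.

The corresponding pair $(\psi_\eps,\gamma_\eps)$ converges to $(\psi_0,\gamma_0)$ and solves \eqref{nonlin}. At the ends of type (N), (D) and (M) it satisfies, respectively,
\begin{equation}\label{ends}
\sP_\eps(\psi_\eps)=0,\qquad\psi_\eps=0,\qquad\psi_\eps(r_\pm,\cdot)=\cT_\eps\big(\psi_\eps(\hat r_\pm,\cdot)\big).
\end{equation}
Equation \eqref{nonlin} is elliptic and the first condition in \eqref{ends} is oblique. Hence $\psi_\eps\in C^\infty(Z)$. Let $u_\eps$ and $f_\eps$ be the functions obtained from $(\psi_\eps,\gamma_\eps)$ in the second step, and let $\Sigma_\eps(r)=\Theta(\{H_0=r\})$ be the level set $\{u_\eps=U(r)\}$.

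\emph{Fourth step: the ends.} At an end of type (N) we have $u_\eps=U(r_\pm)$ and $H(Du_\eps)=|U'(r_\pm)|>0$ on $\Sigma_\eps(r_\pm)$. At the end of type (D), $\Sigma_\eps(r_+)=\pa B_{H_0}(r_+)$.

At an end of type (M), let $v$ be the solution of \eqref{aux} with $\varphi=\psi_\eps(\hat r_\pm,\cdot)$. It equals $U(\hat r_\pm)$ on $\Sigma_\eps(\hat r_\pm)$. By \eqref{ends}, it also equals $U(r_\pm)$ on $\Sigma_\eps(r_\pm)$. Between these two hypersurfaces, $u_\eps$ and $v$ solve the same equation $\Delta_Hv+c_0=0$. They coincide there by the comparison principle.

So $v$ extends $u_\eps$ to the whole region inside $\Sigma_\eps(r_-)$, or outside $\Sigma_\eps(r_+)$. In the first case $v\ge U(\hat r_-)$, and $f_\eps=N$ for such values. In the second case $0<v\le U(\hat r_+)$, and $f_\eps=0$ for such values. The extension therefore solves \eqref{eq} with $f=f_\eps$.

We have obtained the four solutions. In case (i), $\Om$ is the domain bounded by $\Sigma_\eps(r_-)$, and we divide $u_\eps$ by $U(r_-)$. In cases (ii) and (iii), the domain is bounded by $\Sigma_\eps(r_+)$, and we subtract $U(r_+)$ from $u_\eps$. These normalizations change $f_\eps$ in the obvious way. In case (iv), $u_\eps$ is positive in $\rn$ and vanishes at infinity.

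The hypersurfaces $\Sigma_\eps(r)$ are smooth and converge in $C^2$ to $\pa B_{H_0}(r)$, so they are uniformly convex for small $\eps$. By \eqref{deff}, the functions $f_\eps$ converge uniformly to $f_0$ and have bounded Lipschitz constants.

\emph{Fifth step: lack of symmetry.} Fix $r\in[r_-,r_+]$. Suppose that, along a sequence $\eps\to0$, the hypersurface $\Sigma_\eps(r)$ bounds a Wulff shape with center $x_\eps$ and radius $R_\eps$. Then $|x_\eps|+|R_\eps-r|=O(\eps)$. Since $DH_0=\theta/H(\theta)$, the equation $H_0(x-x_\eps)=R_\eps$ on $\Sigma_\eps(r)$ gives
\[
r-\eps\psi_\eps(r,\theta)=R_\eps+\ell_{x_\eps}(\theta)+O(\eps^2).
\]
Dividing by $\eps$ and passing to the limit, we find that $\psi_0(r,\cdot)$ has no higher component.

By Proposition \ref{modelprop}(a), this does not happen for $r=\hat r_\pm$, nor at an end of type (N). Hence, for small $\eps$, the domain $\Om$ in (i) and (ii) is not a Wulff shape. In (iii) and (iv), the level set $\Sigma_\eps(\hat r_+)$ does not bound a Wulff shape. The proof is complete. \qed

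\appendix

\section{Proof of Lemma \ref{match}}\label{appA}

We write $U$ also for $U(H_0)$. We compare $v$ with $U\pm C\eps$ in the first case, and with $(1\pm C\eps)U$ in the second. This shows that $\dot v=(v-U)/\eps$ satisfies
\begin{equation}\label{vdot}
|\dot v|\le C\quad\text{if }R'<R,\qquad|\dot v|\le Cr^{2-N}\quad\text{if }R'>R .
\end{equation}
Moreover $\dot v$ solves the uniformly elliptic equation
\[
\diver(\mathsf a\,D\dot v)=0,\qquad\mathsf a=\int_0^1\nabla^2V\big(DU+t(Dv-DU)\big)\,dt .
\]
Its boundary values are $\big(U(R)-U(R-\eps\varphi)\big)/\eps$. They are uniformly Lipschitz and converge to $U'(R)\varphi$. By \cite[Theorem 8.29]{GT}, the functions $\dot v$ are uniformly H\"older continuous up to the boundary.

By the interior gradient estimates of \cite{To}, $Dv\to DU$ locally uniformly. Away from the origin $DU\ne0$, so the equation for $v$ is smooth there. Schauder's estimates then bound all derivatives of $v$, and next of $\dot v$, on compact sets which avoid the origin and $\{r=R\}$.

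Take $\eps\to0$ and $\varphi$ converging in $C^2$. Any limit of $\dot v$ is annihilated by the operator \eqref{lin}, satisfies \eqref{vdot}, and equals $U'(R)\varphi$ on $\{r=R\}$. Write this limit as $U'(r)\phi$. The component of $\phi$ with eigenvalue $-\la$ is a combination of two powers of $r$. These are $r^{\alpha}$ in the first case and $r^{-\alpha}$ in the second, where $\alpha$ runs over the roots of $\alpha(\alpha+N)=\la$. The smaller root is at most $1-N$, and it is excluded by \eqref{vdot} because $N\ge3$. Hence the limit is unique, and $\phi(R',\cdot)=\cT\varphi$.

Near $\{r=R'\}$ we thus have $v=U+\eps\big(U'\phi+o(1)\big)$ in every $C^k$ norm, and by \eqref{vdot} the whole level set $\{v=U(R')\}$ lies there. The implicit function theorem shows that this set is a graph $\{r=R'-\eps\cT_\eps\varphi\}$, with $\cT_\eps\varphi$ bounded in $C^k$ and converging to $\cT\varphi$. The convergence is uniform in $\varphi$, because bounded subsets of $C^3$ are precompact in $C^2$.

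Finally, fix $\eps$ and let $\varphi_j\to\varphi$. The domains $\Om_{\varphi_j}$ lie between two dilations of $\Om_\varphi$ whose ratios tend to $1$. By comparison with rescalings of $v$, the solutions converge locally uniformly. Together with the $C^k$ bounds, this proves the continuity of $\cT_\eps$. \qed

\section{Proof of Lemma \ref{fix}}\label{appB}

The map $P\mapsto\ell_b+K_j\Phi_a(s,P)$ is a contraction with constant $1/2$. So $P_{j,a}$ exists, is unique, and is locally Lipschitz in $a$. Let $P_a$ be the solution corresponding to $K$. If $a_j\to a$, then
\[
\|P_{j,a_j}-P_a\|_\mu\le2\,\|K_j\Phi_{a_j}(s,P_a)-K\Phi_a(s,P_a)\|_\mu\to0 .
\]

For the derivatives we use the following remark. Suppose that $|c_n|\le L$, that $c_n\to c$ in measure, that $e_n\to e$ in $L^2$, and that $\tilde K_n\to\tilde K$ strongly, with norms at most $1/(2L)$. Let $Y_n=\tilde K_n(c_nY_n+e_n)$ and $Y=\tilde K(cY+e)$. Then, by dominated convergence,
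\[
\|Y_n-Y\|_\mu\le2\,\|\tilde K_n(c_nY+e_n)-\tilde K(cY+e)\|_\mu\to0,
\]
and also $c_nY_n+e_n\to cY+e$ in $L^2$.

By the mean value theorem, the difference quotients of $P_{j,a}$ in a direction $\dot a$ solve equations of this form. They therefore converge to the solution of
\[
\dot P=K_j\big(\pa_p\Phi_a(s,P_{j,a})\,\dot P+\pa_a\Phi_a(s,P_{j,a})\,\dot a\big).
\]
The expression in brackets is the derivative of $\Phi_a(s,P_{j,a})$. The same remark shows that both derivatives are continuous in $a$, and that they converge to those corresponding to $K$ when $j\to\infty$ and $a_j\to a$. This is the asserted convergence in $C^1_{\rm loc}$. \qed

\end{document}
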